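\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Tr}{\mathcal T}
\newcommand{\sql}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}

\title{Domains of Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the domains formed by the {\em fixed points of Scott continuous transformations of powersets}. They are the domains of theories of finitary logics which need be neither reflexive nor transitive. Four questions are answered.

{\bf A.} Which domains arise in this way? They are exactly the {\bf limits of inverse sequences of algebraic Scott domains}. This solves a problem left open in Bukatin's thesis.

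{\bf B.} Does every complete lattice with a countably based Scott topology arise, as an exercise in Barendregt's book asserts? No. The assertion fails even for a frame whose Scott topology is quasi-Polish.

{\bf C.} What is true in its place? The retracts of the spaces of fixed points in $\Pow(\omega)$ are exactly the {\bf quasi-Polish semilattices}.

{\bf D.} How are fixed points related to {\em measures}? Every complete lattice with a continuous, co-continuous, strictly monotonic valuation is a lattice of fixed points. A complete Boolean algebra is a lattice of fixed points if and only if it is a {\bf product of Maharam algebras}.
\end{abstract}

\section{Overview of Results}

\subsection{History of the Question}

Let $f$ be a Scott continuous transformation of a powerset $\Pow(D)$. Call the elements of $D$ {\em tokens}, think of them as statements, and read $a\in f(u)$, for finite $u$, as ``$u$ entails $a$''. A fixed point of $f$ is then a theory which contains all its consequences, and in which every statement is a consequence of the theory. The fixed points form a complete lattice $\Fix(f)$. We call any lattice isomorphic to one of these a {\em fixed-point lattice}. If one token is reserved for contradiction and the contradictory theory is discarded, one gets the {\em finitary Scott domains} of Bukatin~\cite[Chapter 6]{Bukatin}.

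Two cases go back to Scott~\cite{Scott}. Closures give exactly the algebraic lattices, and retractions give exactly the continuous lattices. Hoofman~\cite{Hoofman} developed the logic of the second case.

The general case has remained open. Bukatin~\cite[Section 6.3.1]{Bukatin} reports that every complete lattice was traditionally believed to be a fixed-point lattice, and that Exercise 18.4.3(ii)(1) of~\cite{Barendregt} asks for a proof when the Scott topology has a countable base. After consulting the literature and the experts he concluded that the exercise was an unsolved problem. He asked for a description of the class, and added three further questions. These concern transitive entailment, continuous functions between such domains, and translation from the non-finitary logic of Sazonov and Sviridenko.

\subsection{Our Contribution}

The first theorem describes the class. A {\em filtered semilattice} is a join-semilattice with a descending sequence of subsemilattices. Its {\em completion} consists of the ideals generated by their intersection with each of them (Definition~\ref{def:filtered}).

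\begin{theorem}\label{th:limits}
For a complete lattice $L$ and an infinite cardinal $\kappa$, the following conditions are equivalent.
\begin{enumerate}
\item $L$ is a fixed-point lattice with at most $\kappa$ tokens.
\item $L$ is isomorphic to the completion of a filtered semilattice with at most $\kappa$ elements.
\item $L$ is the limit of an inverse sequence of Scott continuous functions between algebraic lattices, each with at most $\kappa$ compact elements.
\item $L$ is the limit of an inverse sequence of Scott continuous functions between continuous lattices, each with a basis of at most $\kappa$ elements.
\end{enumerate}
Likewise, the finitary Scott domains are exactly the limits of inverse sequences of Scott continuous functions between algebraic Scott domains.
\end{theorem}

The second theorem describes the retracts intrinsically. Here $\Fix(f)$ carries the topology inherited from $\Pow(D)$, and $\Tr$ is the space of pruned trees on $\omega$, that is, of closed subsets of the Baire space $\omega^\omega$.

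\begin{theorem}\label{th:retracts}
For a $T_0$ space $X$, the following conditions are equivalent.
\begin{enumerate}
\item $X$ is a retract of $\Fix(f)$ for a Scott continuous $f:\Pow(\omega)\to\Pow(\omega)$.
\item $X$ is homeomorphic to the set of fixed points of a continuous transformation of $\Tr$, which can be chosen to be a closure.
\item $X$ is quasi-Polish, its specialization order has a least element and binary joins, and the join is jointly continuous.
\end{enumerate}
\end{theorem}

So the exercise becomes true if ``countably based'' is replaced by condition~3 and $\Pow(\omega)$ is replaced by $\Tr$. The next theorem shows that the exercise is false as stated, and that strengthening its hypothesis in this way does not suffice. For a metrizable space $Y$, let $\Kc(Y)$ be the lattice of compact subsets of $Y$ under reverse inclusion, with a new least element added.

\begin{theorem}\label{th:counter}
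\leavevmode
\begin{enumerate}
\item For every separable metrizable $Y$, the Scott topology of $\Kc(Y)$ has a countable base. The lattice $\Kc(Y)$ is a fixed-point lattice if and only if $Y$ is Polish. In particular, $\Kc(\mathbb Q)$ is not one.
\item There is a frame whose Scott topology is quasi-Polish, which is the image of a Scott continuous closure on the fixed-point lattice $\Tr$, and which is not a fixed-point lattice.
\end{enumerate}
The negative statements hold for every set of tokens, countable or not.
\end{theorem}

The last theorem connects the logical question with the theory of measures. A {\em Maharam algebra} is a complete Boolean algebra with a strictly positive continuous submeasure. Every measure algebra is one.

\begin{theorem}\label{th:boolean}
A complete Boolean algebra is a fixed-point lattice if and only if it is a product of Maharam algebras. It is a fixed-point lattice with countably many tokens if and only if it is a separable Maharam algebra.
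\end{theorem}

The three further questions are treated along the way. Transitivity of entailment is no restriction, while inverse reflexivity on a powerset is one (Section~\ref{sec:rules}). Functional spaces of fixed-point lattices need not be finitary Scott domains (Section~\ref{sec:functions}). The non-finitary logic describes all bounded complete dcpo's~\cite[Section 6.2]{Bukatin}, so by Theorem~\ref{th:counter} it is strictly more expressive. The domains for which it can be translated are those of Theorem~\ref{th:limits}.

We should say what is not achieved. Theorem~\ref{th:limits} describes the class by presentations, as abstract bases describe continuous lattices. We do not obtain a test for an arbitrary lattice in terms of its order alone. Theorem~\ref{th:counter} shows that such a test cannot be invariant under closures, and Theorem~\ref{th:boolean} shows that it must recognize Maharam algebras.

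\subsection{Related Work}

Scott~\cite{Scott} identified the solution sets of general equations $f(x)=g(x)$ in $\Pow(\omega)$. They are the $\mathbf\Pi^0_2$ sets, studied by de Brecht~\cite{deBrecht} as quasi-Polish spaces. De Brecht, Pauly, and Schr\"oder~\cite{dBPS} represented these spaces by ideals of transitive relations. This is the closest earlier result on non-reflexive entailment, but it involves no joins. Theorem~\ref{th:counter} shows that its natural analog for lattices is false.

Kou, Lyu, and Yang~\cite{KLY} use descending sequences of projections of a continuous dcpo to study Hoare power spaces. Completions of filtered semilattices are intersections of this kind. Retracting closed sets onto a semilattice by taking joins is standard in the theory of the lower powerspace~\cite{Schalk}. Lemma~\ref{lem:descent} is in the spirit of Martin's use of Choquet games for domains~\cite{Martin}. The tokens in Section~\ref{sec:measures} are formal balls, as in~\cite{EH}, and Lemma~\ref{lem:complete} adapts the classical completeness argument for metric lattices~\cite{Birkhoff}. The necessity in Theorem~\ref{th:boolean} uses Todorcevic's characterization of Maharam algebras~\cite{Todorcevic}.

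\section{Main Definitions}

We assume the basic notions of domain theory~\cite{Compendium}. Directed sets are non-empty, and Scott domains are bounded complete and have a least element. The {\em limit} of an inverse sequence $g_n:A_{n+1}\to A_n$ is the set of sequences $(x_n)$ with $x_n=g_n(x_{n+1})$, ordered coordinatewise.

\subsection{Fixed Points}

Throughout, $f:\Pow(D)\to\Pow(D)$ is Scott continuous. The topology of $\Fix(f)$ has as a base the sets $[u]=\{x\in\Fix(f)\mid u\subseteq x\}$ with $u$ finite.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $y\subseteq f(y)$, then $\widehat y=\bigcup_m f^m(y)$ is the least fixed point containing $y$.
\item The join of a family of fixed points with union $y$ is $\widehat y$. Directed joins are unions, so each $[u]$ is Scott open in $\Fix(f)$.
\item If $u\subseteq x\sqcup x'$ is finite, then $u\subseteq f^m(v\cup v')$ for some $m\ge1$ and some finite $v\subseteq x$, $v'\subseteq x'$. In that case $[v]\cap[v']\subseteq[u]$.
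\end{enumerate}
\end{lemma}

\begin{proof}
If $y\subseteq f(y)$, the sets $f^m(y)$ increase, and continuity gives~(1). A union $y$ of fixed points satisfies $y\subseteq f(y)$, with equality if the union is directed. This gives~(2). For~(3), choose $m\ge 1$ with $u\subseteq f^m(x\cup x')$ and use the continuity of $f^m$.
\end{proof}

\begin{definition}
Suppose that $\nabla\in D$, and that $f(x)=D$ whenever $\nabla\in x\cup f(x)$. If the poset $\{x\in\Fix(f)\mid\nabla\notin x\}$ is non-empty, then it, and any poset isomorphic to it, is called a {\em finitary Scott domain}.
\end{definition}

This is the definition of~\cite{Bukatin}, with $f$ in place of the entailment relation. The finitary Scott domains with a top element are exactly the fixed-point lattices. In one direction, add an unused token $\nabla$. In the other, restrict $f$ to the subsets of the top element.

\subsection{Spaces}

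A subset of a space is $\mathbf\Pi^0_2$ if its complement is a countable union of differences of open sets. A space is {\em quasi-Polish} if it is homeomorphic to a $\mathbf\Pi^0_2$ subset of $\Pow(\omega)$ with the Scott topology. A space satisfying condition~3 of Theorem~\ref{th:retracts} is called a {\em quasi-Polish semilattice}.

For a space $X$, let $Q(X)$ be the set of its compact saturated subsets, including $\emptyset$, under reverse inclusion. For open $V$, put $\Box V=\{K\in Q(X)\mid K\subseteq V\}$. We use the following known facts.

\begin{description}
\item[(F1)] A continuous lattice with a basis of at most $\kappa$ elements, $\kappa$ infinite, is a Scott continuous retract of $\Pow(\kappa)$~\cite{Scott,Compendium}.
\item[(F2)] In a sober space, the specialization order is directed complete, open sets are Scott open, and filtered intersections of compact saturated sets are compact. Continuous functions between sober spaces preserve directed joins~\cite{Compendium}.
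\item[(F3)] Quasi-Polish spaces are sober and countably based. They are closed under countable products and $\mathbf\Pi^0_2$ subspaces, and the equalizer of two continuous functions between them is $\mathbf\Pi^0_2$. Every non-empty one is the image of $\omega^\omega$ under a continuous open function~\cite{deBrecht}.
\item[(F4)] If $X$ is sober and countably based, the sets $\Box V$ form a base of the Scott topology of $Q(X)$, which is therefore countably based. If $X$ is quasi-Polish, so is $Q(X)$~\cite[Section 4]{dBK}.
\end{description}

\section{Domains of Fixed Points as Limits}

\subsection{Filtered Semilattices}

The ideals of a join-semilattice are the theories of an ordinary reflexive logic. Suppose that we also grade the finite statements by their precision. We can then keep only those theories which have axiomatizations of every degree of precision.

\begin{definition}\label{def:filtered}
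A {\em filtered semilattice} is a join-semilattice $K$ with a least element, together with subsets $K=K_0\supseteq K_1\supseteq\cdots$ which contain the least element and are closed under binary joins. Its {\em completion} is the set of ideals $I$ of $K$ such that $I\cap K_n$ is cofinal in $I$ for every $n$, ordered by inclusion.
\end{definition}

\begin{example}\label{ex:trees}
A {\em tree} is a subset of $\omega^{<\omega}$, possibly empty, closed under initial segments. It is {\em pruned} if it has no leaves. Let $K$ consist of the finite trees, and $K_n$ of those whose leaves all have length at least $n$. The completion is the lattice $\Tr$ of pruned trees.

We also have $\Tr=\Fix(f)$, where $\sigma\in f(T)$ means that $T$ contains all initial segments of $\sigma$ and some one-step extension of $\sigma$. We give $\Tr$ the resulting topology.
\end{example}

\subsection{Proof of Theorem~\ref{th:limits}}

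$1\Rightarrow2$. For $T\subseteq D\times\omega$, let $|T|$ be the set of first coordinates of its elements. Call $T$ {\em closed} if
\[ f(|T|)\times\omega\subseteq T. \]
Intersections and directed unions of closed sets are closed. So the closed sets correspond to the ideals of the semilattice $K$ of finitely generated closed sets. Let $K_n$ consist of the closed sets generated by finitely many pairs $(a,m)$ with $m\ge n$. Then $T$ corresponds to an element of the completion exactly when, for every $n$, it is generated by $T\cap(D\times[n,\infty))$. We show that these $T$ are the sets $x\times\omega$ with $x\in\Fix(f)$.

If $x=f(x)$, then $x\times\omega$ is closed and is generated by $x\times\{n\}$ for any $n$. Conversely, let $T$ belong to the completion and let $(a,m)\in T$. The set
\[ T'=\bigl(T\cap(D\times[m+1,\infty))\bigr)\cup\bigl(f(|T|)\times\omega\bigr) \]
is contained in $T$. Hence $f(|T'|)\subseteq f(|T|)$, and $T'$ is closed. It contains a generating set of $T$, so $T'=T$, and therefore $a\in f(|T|)$. Thus $T=f(|T|)\times\omega$, and $|T|$ is a fixed point.

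$2\Rightarrow3$. Let $A_n$ be the algebraic lattice of ideals of $K_n$. Let $g_n:A_{n+1}\to A_n$ send an ideal to its downward closure in $K_n$. This function is Scott continuous. If $(I_n)$ belongs to the limit, then $I_0$ is the downward closure of $I_n$ in $K$, and $I_n=I_0\cap K_n$. Conversely, an ideal $I$ of the completion gives the element $(I\cap K_n)$ of the limit. These correspondences are monotonic and mutually inverse.

$3\Rightarrow4$ is trivial.

$4\Rightarrow1$. Let $L$ be the limit of $g_n:A_{n+1}\to A_n$. By (F1), choose Scott continuous $e_n:A_n\to\Pow(\kappa)$ and $r_n:\Pow(\kappa)\to A_n$ with $r_n\circ e_n=\mathrm{id}$. Identify $\Pow(\kappa\times\omega)$ with $\Pow(\kappa)^\omega$ and put
\[ f(y)_n=e_n(g_n(r_{n+1}(y_{n+1}))). \]
Then $(x_n)\mapsto(e_n(x_n))$ and $(y_n)\mapsto(r_n(y_n))$ are mutually inverse monotonic functions between $L$ and $\Fix(f)$.

It remains to treat finitary Scott domains. Let one be given by $f$ and $\nabla$, so that it equals $\Fix(f)\setminus\{D\}$. In the construction above, $D\times\omega$ is generated by any single pair $(\nabla,n)$, so it belongs to every $K_n$. It is not the least closed set, because the domain is non-empty. Hence each $A_n$ has a compact top different from its bottom, and $g_n$ sends the top, and nothing else, to the top. Removing the tops leaves an inverse sequence of algebraic Scott domains with the required limit.

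Conversely, take an inverse sequence of algebraic Scott domains. Its limit is non-empty, being the set of fixed points of a Scott continuous transformation of their product. Add a new compact top to each domain, and let each $g_n$ preserve it. This adds one top element to the limit. Represent the new limit as $\Fix(f)$ by the construction for $4\Rightarrow1$. Its top is the only fixed point with $r_0(y_0)=\top$, and this condition is open. So some finite $u$ is contained in the top and in no other fixed point. Add a token $\nabla$ and define
\[ f'(x)=\begin{cases} D\cup\{\nabla\}&\text{if }\nabla\in x\text{ or }u\subseteq x,\\ f(x)&\text{otherwise.}\end{cases} \]
This function is Scott continuous, and the finitary Scott domain it defines is the original limit.
\qed

\subsection{Transitivity and Inverse Reflexivity}\label{sec:rules}

Entailment is {\em transitive} if $f\circ f\sql f$, and {\em inversely reflexive} if $f\sql\mathrm{id}$. In~\cite[Section 6.3.2]{Bukatin} it is conjectured that neither property restricts the class. The question is asked there both for powersets and for arbitrary algebraic domains. Three of the four cases hold.

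\begin{theorem}
Every fixed-point lattice is obtained from a transitive transformation of a powerset, and from an inversely reflexive transformation of an algebraic lattice. Some fixed-point lattice is not obtained from any inversely reflexive transformation of a powerset.
\end{theorem}

\begin{proof}
The set $A=\{x\mid f(x)\subseteq x\}$ is closed under intersections and directed unions. So it is an algebraic lattice, and is the image of a Scott continuous closure $c$. The function $f$ maps $A$ into itself, is below the identity there, and has all its fixed points there. The function $h=f\circ c$ takes values in $A$ and agrees with $f$ on $A$. Hence $h\circ h=f\circ h\sql h$ and $\Fix(h)=\Fix(f)$.

Now let $L$ consist of a bottom, a top, and an uncountable antichain. It is algebraic, and so it is a fixed-point lattice. Suppose that $L=\Fix(f)$ with $f\sql\mathrm{id}$. The fixed points are then the sets $y\subseteq f(y)$. They are closed under arbitrary unions, and by continuity each of them is a union of countable ones. So each atom of $L$ is countable, and $\top$, being the union of any two atoms, is countable too. But the complements of the atoms in $\top$ are non-empty and pairwise disjoint. This is a contradiction.
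\end{proof}

The first paragraph of the proof applies equally to finitary Scott domains: $h$ treats $\nabla$ correctly, and $A\setminus\{D\}$ is an algebraic Scott domain.

\section{Descending Sequences}

\subsection{The Descent Lemma}

Every statement of a theory has a finite justification within the theory. If we weaken the theory step by step, but keep the justifications found so far, the statement survives in the limit. The next lemma expresses this without mentioning tokens.

\begin{lemma}[Descent Lemma]\label{lem:descent}
Let $L$ be a fixed-point lattice and let $x_0\not\sql b$ in $L$. There is a rule which, given $x_0,\dots,x_n$, names a Scott open set $U_n\ni x_n$, and which has the following property. If $x_{n+1}\sql x_n$ and $x_{n+1}\in U_n$ for all $n$, then $\bigsqcap_n x_n\not\sql b$.

If $L=\Fix(f)$, the sets $U_n$ can be taken of the form $[u]$.
\end{lemma}

\begin{proof}
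Choose a token $a\in x_0\setminus b$ and put $u_0=\{a\}$. Given a finite $u_n\subseteq x_n=f(x_n)$, choose a finite $u_{n+1}$ with
\[ u_n\subseteq u_{n+1}\subseteq x_n,\qquad u_n\subseteq f(u_{n+1}), \]
and name $U_n=[u_{n+1}]$. Since $x_{n+1}\in U_n$, the process continues.

The set $y=\bigcup_n u_n$ satisfies $y\subseteq f(y)$. It is contained in every $x_n$, because $u_m\subseteq x_m\subseteq x_n$ for $m\ge n$. Hence $a\in\widehat y\sql\bigsqcap_n x_n$.
\end{proof}

\begin{example}
Even a countable complete lattice can fail to be a fixed-point lattice. Order $\omega^{<\omega}$ by letting the empty sequence be the top, and by putting $\rho\sql\sigma n$ when $\rho$ extends $\sigma m$ for some $m\le n$. Add a bottom. The elements above any sequence form a well-ordered chain, so the result is a complete lattice.

Each $\sigma$ is the join of the chain $\sigma0\sql\sigma1\sql\cdots$. So against any rule we can take $x_{n+1}\in U_n$ to be a one-step extension of $x_n$. The meet of the $x_n$ is then $\bot$.
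\end{example}

\subsection{Proof of Theorem~\ref{th:counter}(1)}

The lattice $\Kc(Y)$ is $Q(Y)$ with a new bottom, and its non-empty joins are intersections. By (F4) its Scott topology has a countable base, consisting of the whole lattice and of sets $\Box V$.

Let $Y$ be Polish. Embed it in the Hilbert cube as the intersection of a descending sequence of open sets $G_n$. Each $G_n$ is locally compact and countably based, so $\Kc(G_n)$ is a continuous lattice with a countable basis. The inclusions $\Kc(G_{n+1})\to\Kc(G_n)$ are Scott continuous, and their limit is $\Kc(Y)$. By Theorem~\ref{th:limits}, $\Kc(Y)$ is a fixed-point lattice with countably many tokens.

For the converse we use the strong Choquet game. In round $n$, player I chooses a point $y_n$ and an open set $W_n\ni y_n$, contained in $V_{n-1}$ if $n>0$. Player II then chooses an open set $V_n$ with $y_n\in V_n\subseteq W_n$. Player II wins if $\bigcap_n V_n\neq\emptyset$. By Choquet's theorem, a non-empty separable metrizable space on which II has a winning strategy is Polish~\cite[Theorem 8.18]{Kechris}.

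Let $\Kc(Y)$ be a fixed-point lattice. Player II applies the Descent Lemma with $b=\bot$ and $x_n=\{y_0,\dots,y_n\}$. The set $U_n$ named by the rule contains $\Box O_n$ for some open $O_n\supseteq x_n$. He chooses $V_n\ni y_n$ with $\overline{V_n}\subseteq W_n\cap O_n$. Then $y_{n+1}\in O_n$, so $x_{n+1}\in U_n$ and $x_{n+1}\sql x_n$.

It follows that $\bigsqcap_n x_n\ne\bot$, which means that all the $y_n$ lie in one compact set. A cluster point of this sequence belongs to $\overline{V_{n+1}}\subseteq V_n$ for every $n$. So II wins.
\qed

\subsection{Functional Spaces}\label{sec:functions}

Hoofman's logic describes the functional spaces of continuous Scott domains. In~\cite[Section 6.3.3]{Bukatin} it is asked how continuous functions can be handled in the general case. It turns out that no description of functional spaces can stay inside the class.

\begin{theorem}
The lattice of open sets of a first countable space $X$ is a fixed-point lattice if and only if it is continuous.
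\end{theorem}

\begin{proof}
Continuous lattices are fixed-point lattices. Suppose that the lattice of open sets is a fixed-point lattice and is not continuous. Then some open set $V$ has a point $p$ with no open neighborhood way below $V$. Let $(W_n)$ be a base of open neighborhoods of $p$. For each $n$, choose a directed family $\mathcal D_n$ of open sets which covers $V$ and has no member containing $W_n$.

Apply the Descent Lemma with $x_0=V$ and $b=X\setminus\overline{\{p\}}$. Since $x_n$ is the directed union of the sets $x_n\cap G$ with $G\in\mathcal D_n$, we can take $x_{n+1}=x_n\cap G_n\in U_n$ for some $G_n\in\mathcal D_n$. The meet of the $x_n$ is an open set not contained in $b$. So it contains $p$, and hence some $W_n$. But it is contained in $G_n$, a contradiction.
\end{proof}

\begin{corollary}
Let $L$ be the fixed-point lattice $\Kc(\omega^\omega)$, and let $\mathbf 2$ be the two-element chain. The lattice $[L\to\mathbf 2]$ of Scott continuous functions is not a finitary Scott domain.
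\end{corollary}

\begin{proof}
This is the lattice of Scott open sets of $L$, and the Scott topology of $L$ is countably based. So it suffices to show that the lattice is not continuous.

Every neighborhood of a singleton $\{\gamma\}$ contains a set $\Box N_\sigma$, where $N_\sigma$ consists of the extensions of a finite sequence $\sigma$, of length $k$ say. The set $\Box\,\omega^\omega$ is the directed union of the sets $\Box\{\alpha\mid\alpha(k)<m\}$, $m\in\omega$, and none of these contains $\Box N_\sigma$. So no neighborhood of $\{\gamma\}$ is way below $\Box\,\omega^\omega$.
\end{proof}

\section{Retracts}

\subsection{Proof of Theorem~\ref{th:retracts}}

By (F2) and (F3), a quasi-Polish semilattice is a complete lattice whose open sets are Scott open.

\begin{lemma}\label{lem:qp}
The fixed points of a continuous transformation $g$ of a quasi-Polish semilattice form a quasi-Polish semilattice.
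\end{lemma}

\begin{proof}
They form an equalizer, and hence a quasi-Polish space. The function $g$ preserves directed joins. So the least fixed point is $\bigsqcup_n g^n(\bot)$, and the least fixed point above two fixed points $x$ and $y$ is the increasing join $\bigsqcup_n g^n(x\sqcup y)$. This join belongs to an open set exactly when one of its terms does, and each term is continuous in $(x,y)$.
\end{proof}

Since $\Pow(\omega)$ is a quasi-Polish semilattice, so is $\Fix(f)$, and in particular so is $\Tr$. A second application of the lemma gives $1\Rightarrow3$ and $2\Rightarrow3$. To finish, we show that every quasi-Polish semilattice $X$ is homeomorphic to the image of a continuous closure on $\Tr$.

By (F3), choose a continuous open surjection $\pi:\omega^\omega\to X$. Define
\[ e(x)=\{\sigma\mid x\in\pi(N_\sigma)\},\qquad r(T)=\bigsqcup\{\pi(\alpha)\mid\alpha\text{ is a branch of }T\}. \]
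The set $e(x)$ is a tree. It is pruned, since $N_\sigma$ is the union of the sets $N_{\sigma m}$. The function $e:X\to\Tr$ is continuous because $\pi$ is open.

Next we check that $r:\Tr\to X$ is continuous. Let $r(T)$ belong to an open set $U$. As $U$ is Scott open, $T$ has branches $\alpha_1,\dots,\alpha_k$ with $\pi(\alpha_1)\sqcup\dots\sqcup\pi(\alpha_k)\in U$. By continuity of $\pi$ and of the join, there are initial segments $\sigma_i$ of the $\alpha_i$ such that the same holds for all sequences extending them. Every pruned tree containing $\sigma_1,\dots,\sigma_k$ has branches extending them, so $r$ maps it into $U$.

If $\alpha$ is a branch of $e(x)$, then every neighborhood of $\pi(\alpha)$ contains a set $\pi(N_\sigma)$ with $\sigma$ an initial segment of $\alpha$, and hence contains $x$. So $\pi(\alpha)\sql x$. Any preimage of $x$ is such a branch. Therefore $r(e(x))=x$.

Finally, any $\sigma\in T$ lies on a branch $\alpha$ of $T$. The open set $\pi(N_\sigma)$ contains $\pi(\alpha)\sql r(T)$, so it contains $r(T)$. Hence $T\subseteq e(r(T))$, and $e\circ r$ is the required closure.
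\qed

\subsection{Proof of Theorem~\ref{th:counter}(2)}

The idea is as follows. A statement about an infinite join can be justified one summand at a time, and the justification then depends on only a finite part of each summand. So all the summands can be perturbed simultaneously. We arrange that some such perturbation is forbidden. To keep the forbidden set topologically simple, we let each summand record the perturbations of all the later ones.

\subsubsection{A Quasi-Polish Semilattice}

Let $M=\omega^\omega\cup\{\bot,\top\}$, with the points of $\omega^\omega$ pairwise incomparable. Its open sets are $\emptyset$, $M$, and $V\cup\{\top\}$ for open $V\subseteq\omega^\omega$. We can identify $M$ with the subspace of $\Tr$ consisting of the trees which contain every sequence as soon as they contain two incomparable ones. This is a $\mathbf\Pi^0_2$ condition, so $M$ is quasi-Polish. Its join is continuous, because distinct points of $\omega^\omega$ have disjoint neighborhoods in $\omega^\omega$.

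Put $P=M^\omega$. For $\nu=(n_0,n_1,\dots)\in\omega^\omega$, define $w^\nu\in P$ by
\[ w^\nu_k=(\underbrace{0,\dots,0}_{n_k},1,n_{k+1},n_{k+2},\dots). \]
Let $B=\{p\in P\mid p\sql w^\nu\text{ for some }\nu\}$. With the Scott topology on $\{0,1\}$, put
\[ X=\bigl(P\times\{0,1\}\bigr)\setminus\bigl(B\times\{1\}\bigr). \]

\begin{lemma}
$X$ is a quasi-Polish semilattice.
\end{lemma}

\begin{proof}
The set $X$ contains the least element of $P\times\{0,1\}$. It is closed under joins because $B$ is downward closed. It remains to write $B$ as a countable union of differences of open sets.

The singleton $\{\bot\}$ is closed. Let $B_{j,n}$ consist of those $p\in B$ whose first coordinate different from $\bot$ is $p_j$, where $p_j$ begins with $0^n1$. Such a $p_j$ determines all later coordinates of any $w^\nu\sqsupseteq p$. Write them as $\varphi_k(p_j)$ for $k>j$. The functions $\varphi_k$ are continuous on $N_{0^n1}$.

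The set $B_{j,n}$ is contained in the open set $O=\{p\mid p_j\in N_{0^n1}\cup\{\top\}\}$. A point $p\in O$ lies outside $B_{j,n}$ exactly when one of the following holds:
\begin{itemize}
\item $p_i\ne\bot$ for some $i<j$;
\item $p_i=\top$ for some $i$;
\item $p_j,p_k\in\omega^\omega$ and $p_k\ne\varphi_k(p_j)$ for some $k>j$.
\end{itemize}
The first two conditions are open. In the third case, choose open neighborhoods $V\subseteq N_{0^n1}$ of $p_j$ and $V'$ of $p_k$ with $\varphi_k(V)\cap V'=\emptyset$. The conditions $p'_j\in V\cup\{\top\}$ and $p'_k\in V'\cup\{\top\}$ then define a neighborhood of $p$ which misses $B_{j,n}$. So $O\setminus B_{j,n}$ is open.
\end{proof}

\subsubsection{The Frame}

Let $L=Q(X)$. The space $X$ is compact, since it has a least element. For $K,K'\in L$, the intersection $K\cap K'$ is the image of $K\times K'$ under the join, so it is compact. With (F2), this shows that $L$ is closed under arbitrary intersections. It is also closed under finite unions. Hence $L$ is a frame under reverse inclusion.

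By (F4), the Scott topology of $L$ is quasi-Polish. Suppose that $K\cap K'\subseteq U$ with $U$ open. Compactness and the continuity of the join give open $V\supseteq K$ and $V'\supseteq K'$ such that the join maps $V\times V'$ into $U$, that is, $V\cap V'\subseteq U$. So the join of $L$ is continuous. By Theorem~\ref{th:retracts}, $L$ is the image of a continuous closure on $\Tr$, and this closure is Scott continuous by (F2).

\subsubsection{The Frame Is Not a Fixed-Point Lattice}

Suppose that $\Phi:L\to\Fix(f)$ is an order isomorphism. For $x\in X$ write $\langle x\rangle=\Phi(\up x)$. The function $x\mapsto\langle x\rangle$ preserves binary joins. For finite $v\subseteq D$, the set $\Phi^{-1}([v])$ is Scott open. So by (F4) the set $\{x\mid v\subseteq\langle x\rangle\}$ is open in $X$.

Let $o=(0,0,\dots)\in\omega^\omega$. We name some points of $X$:
\begin{itemize}
\item $s_k(z)=(p,0)$, where $p_k=z\in\omega^\omega$ and all other coordinates are $\bot$;
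\item $t_k=(p,1)$, where $p_j=\bot$ for $j<k$ and $p_j=o$ for $j\ge k$;
\item $b=(p,0)$, where all coordinates of $p$ are $\top$.
\end{itemize}
The point $t_k$ belongs to $X$ because no coordinate of any $w^\nu$ equals $o$. We have $t_k=s_k(o)\sqcup t_{k+1}$ and $t_0\not\sql b$.

Choose a token $a\in\langle t_0\rangle\setminus\langle b\rangle$ and put $u_0=\{a\}$. By Lemma~\ref{lem:basic}(3) we can choose, recursively, numbers $m_k\ge1$ and finite sets $v_k\subseteq\langle s_k(o)\rangle$ and $u_{k+1}\subseteq\langle t_{k+1}\rangle$ with
\[ u_k\subseteq f^{m_k}(v_k\cup u_{k+1}). \]
Choose $n_k$ so large that $v_k\subseteq\langle s_k(z)\rangle$ for all $z$ beginning with $n_k$ zeros. Let $w=w^\nu$ for $\nu=(n_0,n_1,\dots)$, and let $W=\langle(w,0)\rangle$. Then $v_k\subseteq W$ for every $k$, and so
\begin{equation}\label{eq:support}
u_k\subseteq f^{m_k}(W\cup u_{k+1}).
\end{equation}
Put
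\[ y=\bigcup_k\ \bigcup_{0\le m<m_k}f^m(W\cup u_{k+1}). \]
The set $f(y)$ contains $f^m(W\cup u_{k+1})$ for $1\le m\le m_k$. By~\eqref{eq:support} it contains every $u_k$, and it contains $W=f(W)$. Hence $y\subseteq f(y)$, and the fixed point $\widehat y$ contains $W$ and $a$. Let $\widehat y=\Phi(K)$.

Since $a\notin\langle b\rangle$, we have $K\not\supseteq\up b$, so $b\notin K$. As $K$ is saturated, it contains no point of the form $(p,0)$. Since $W\subseteq\widehat y$, we have $K\subseteq\up(w,0)$. So every point of $K$ has the form $(p,1)$ with $p\sqsupseteq w$. Here $p\ne w$, because $w\in B$, and therefore some coordinate of $p$ is $\top$. The conditions $p_j=\top$ are open and $K$ is compact. Hence there is $J$ such that
\begin{equation}\label{eq:top}
\text{every }(p,1)\in K\text{ has }p_j=\top\text{ for some }j<J.
\end{equation}

Now consider $x=(w,0)\sqcup t_J$. The fixed point $\langle x\rangle$ contains $W$, and it contains $u_k\subseteq\langle t_k\rangle$ for all $k\ge J$. By~\eqref{eq:support} and downward induction it contains every $u_k$. So it contains $y$ and $\widehat y$, which means that $x\in K$. But the first $J$ coordinates of $x$ are those of $w$, and none of them is $\top$. This contradicts~\eqref{eq:top}.
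\qed

\section{Distances, Valuations, and Boolean Algebras}\label{sec:measures}

\subsection{CC-distances}

Think of $q(x,y)$ as the amount of information in $x$ which is missing from $y$. The last two axioms below are modeled on the continuity and co-continuity of valuations in~\cite[Chapter 9]{Bukatin}.

\begin{definition}
A {\em CC-distance} on a complete lattice $L$ is a function $q:L\times L\to[0,\infty)$ such that
\begin{description}
\item[(Q1)] $q(x,y)=0$ if and only if $x\sql y$;
\item[(Q2)] $q(x,z)\le q(x,y)+q(y,z)$;
\item[(Q3)] $q(x\sqcup y,z)\le q(x,z)+q(y,z)$;
\item[(Q4)] $\inf_{z\in Z}q(\bigsqcup Z,z)=0$ for every directed $Z$;
\item[(Q5)] $q(y_n,\bigsqcap_m y_m)\to0$ for every descending sequence $(y_n)$.
\end{description}
\end{definition}

By (Q1) and (Q2), $q$ increases in its first argument and decreases in its second. The function $d(x,y)=\max(q(x,y),q(y,x))$ is a metric.

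\begin{lemma}\label{lem:complete}
If $\sum_n q(z_n,z_{n+1})<\infty$, then $(z_n)$ converges in the metric $d$.
\end{lemma}

\begin{proof}
Put $y_n=\bigsqcup_{m\ge n}z_m$ and $z=\bigsqcap_n y_n$. Then $q(z_n,z)\le q(y_n,z)\to0$ by (Q5).

For the other direction, put $z_{n,N}=z_n\sqcup\dots\sqcup z_N$ and $\tau_n=\sum_{m\ge n}q(z_m,z_{m+1})$. For $m<N$, (Q3) gives
\[ q(z_{m,N},z_{m+1,N})\le q(z_m,z_{m+1,N})\le q(z_m,z_{m+1}). \]
Hence $q(z_{n,N},z_N)\le\tau_n$ and
\[ q(z,z_N)\le q(y_n,z_N)\le q(y_n,z_{n,N})+\tau_n. \]
By (Q4), $\limsup_N q(z,z_N)\le\tau_n$ for every $n$, and $\tau_n\to0$.
\end{proof}

\begin{theorem}\label{th:distance}
Let $q$ be a CC-distance on $L$, and let $S\subseteq L$ be dense in the metric $d$. Then $L$ is a fixed-point lattice with the set of tokens $D=S\times\mathbb Q_{>0}$.
\end{theorem}

\begin{proof}
The token $(s,r)$ is meant to say about $x$ that $q(s,x)<r$. Accordingly, put
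\[ t_x=\{(s,r)\in D\mid q(s,x)<r\}. \]
For finite $E\subseteq D$, let $c(E)$ be the join of the first coordinates of its elements, and let $\rho(E)$ be the sum of their second coordinates. Define
\[ f(t)=\{(s,r)\mid q(s,c(E))+2\rho(E)<r\text{ for some finite }E\subseteq t\}. \]
This function is Scott continuous. The factor $2$ will force the errors to shrink along a chain of justifications. We show that $x\mapsto t_x$ is an order isomorphism onto $\Fix(f)$.

{\em Step 1: the sets $t_x$ are fixed points.} If $E\subseteq t_x$, then $q(c(E),x)\le\rho(E)$ by (Q3). Hence $f(t_x)\subseteq t_x$.

By density, for any $x$ and $\varepsilon>0$ there is $(s,r)\in t_x$ with $q(x,s)+2r<\varepsilon$. Choose such tokens $(s_i,r_i)$ for $x_1,\dots,x_k$, and let $E$ be the set of them. For every $s\in S$,
\[ q(s,c(E))+2\rho(E)\le q(s,x_1\sqcup\dots\sqcup x_k)+k\varepsilon. \]
As $\varepsilon$ is arbitrary, for all $k\ge0$ we get
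\begin{equation}\label{eq:join}
t_{x_1\sqcup\dots\sqcup x_k}\subseteq f(t_{x_1}\cup\dots\cup t_{x_k}).
\end{equation}
The case $k=1$ shows that $t_x$ is a fixed point.

Clearly $x\sql y$ implies $t_x\subseteq t_y$. Conversely, if $t_x\subseteq t_y$, the tokens just used give $q(x,y)\le q(x,s)+r<\varepsilon$ for every $\varepsilon>0$. So $x\sql y$.

{\em Step 2: each fixed point $t$ is a union of sets $t_z$.} For every $e\in t$, fix a finite $E_e\subseteq t$ witnessing that $e\in f(t)$. Given $(s,r)\in t$, put
\[ E_0=\{(s,r)\},\qquad E_{n+1}=\bigcup_{e\in E_n}E_e,\qquad z_n=c(E_n),\qquad\rho_n=\rho(E_n). \]
Adding the inequalities for all $e\in E_n$ and using (Q3), we obtain
\[ q(z_n,z_{n+1})+2\rho_{n+1}\le\rho_n, \]
with strict inequality for $n=0$. Hence $\rho_n\to0$ and $\sum_n q(z_n,z_{n+1})<\rho_0=r$. By Lemma~\ref{lem:complete}, the sequence $(z_n)$ has a limit $z$. Then $q(s,z)<r$, so $(s,r)\in t_z$.

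If $(s',r')\in t_z$, then for large $n$
\[ q(s',z_n)+2\rho_n\le q(s',z)+q(z,z_n)+2\rho_n<r'. \]
So $(s',r')\in f(t)=t$. Thus $t_z\subseteq t$.

{\em Step 3: each fixed point $t$ is a set $t_x$.} By~\eqref{eq:join}, the set $Z=\{z\mid t_z\subseteq t\}$ is closed under finite joins, including the empty one. So it is directed. By (Q4) and Step~2,
\[ t_{\bigsqcup Z}=\bigcup_{z\in Z}t_z=t. \qedhere \]
\end{proof}

\subsection{Valuations}

The definition of a CC-valuation in~\cite{Bukatin} makes sense on any complete lattice, and only one half of its modular law is needed here.

\begin{corollary}
Let $v:L\to[0,1]$ be a strictly monotonic function on a complete lattice. Suppose that $v$ preserves directed joins and meets of descending sequences, and that
\[ v(x\sqcup y)+v(x\sqcap y)\le v(x)+v(y). \]
Then $L$ is a fixed-point lattice.
\end{corollary}

\begin{proof}
Put $q(x,y)=v(x\sqcup y)-v(y)$. Strict monotonicity gives (Q1), and the two continuity assumptions give (Q4) and (Q5). Applying the inequality to $x\sqcup y$ and $y\sqcup z$ gives
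\[ v(x\sqcup y\sqcup z)+v(y)\le v(x\sqcup y)+v(y\sqcup z), \]
which implies (Q2). Applying it to $x\sqcup z$ and $y\sqcup z$ gives (Q3).
\end{proof}

\begin{example}
Consider the Lebesgue measurable subsets of $[0,1]$ modulo null sets. Take for $S$ the finite unions of dyadic intervals. The inequality defining $f$ is then decidable. So this atomless Boolean algebra is the lattice of all solutions of one equation $x=f(x)$ in $\Pow(\omega)$, with $f$ computable.
\end{example}

\subsection{Proof of Theorem~\ref{th:boolean}}

Let $B$ be a complete Boolean algebra. We write $x-y$ for its difference, and $B|c$ for the algebra of elements below $c$. A {\em strictly positive continuous submeasure} is a monotonic, subadditive function $\nu:B\to[0,\infty)$ which vanishes exactly at $0$ and tends to zero along every descending sequence with meet $0$. A Maharam algebra is {\em separable} if it is separable in the metric $\nu((x-y)\sqcup(y-x))$.

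We use Todorcevic's theorem~\cite{Todorcevic}: a complete Boolean algebra is a Maharam algebra if and only if it has the following two properties.
\begin{itemize}
\item {\em Weak distributivity.} For all maximal antichains $W_0,W_1,\dots$ and every $x\ne0$, some non-zero $y\sql x$ meets only finitely many members of each $W_n$.
\item {\em The $\sigma$-finite chain condition.} The non-zero elements are covered by countably many sets, none of which contains an infinite pairwise disjoint subset.
\end{itemize}

\subsubsection{Sufficiency}

Let $B$ be a Maharam algebra and put $q(x,y)=\nu(x-y)$. Axioms (Q1)--(Q3) and (Q5) are immediate. Antichains in $B$ are countable, so every directed set contains an increasing sequence with the same join. This gives (Q4). By Theorem~\ref{th:distance}, $B$ is a fixed-point lattice, with countably many tokens if $B$ is separable. A product of fixed-point lattices is a fixed-point lattice: take the disjoint union of the sets of tokens.

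\subsubsection{Necessity}

Let $B=\Fix(f)$. Given maximal antichains $W_n$ and $x\ne0$, apply the Descent Lemma with $x_0=x$ and $b=0$. The element $x_n$ is the directed join of the elements $x_n\sqcap\bigsqcup F$ with $F\subseteq W_n$ finite. So we can take $x_{n+1}\in U_n$ of this form. Then $y=\bigsqcap_n x_n$ is non-zero and meets only finitely many members of each $W_n$. Thus $B$, and with it every $B|c$, is weakly distributive.

Call $c$ {\em countably generated} if it is the least fixed point containing some increasing sequence of finite sets $u_n$. Every $x\ne0$ lies above a non-zero element of this kind. Indeed, take the element $\widehat y$ from the proof of the Descent Lemma, with $b=0$ and all $x_n$ equal to $x$.

For countably generated $c$, put
\[ P_n=\{z\sql c\mid u_n\not\subseteq c-z\}. \]
If $0\ne z\sql c$, then $c-z$ is strictly below $c$, so $z$ belongs to some $P_n$. Let $z_0,z_1,\dots\sql c$ be pairwise disjoint. The elements $c-\bigsqcup_{i\ge m}z_i$ increase with $m$, and their join is $c$. So for each $n$ one of them contains $u_n$, and for that $m$ we have $z_m\notin P_n$. Hence $B|c$ has the $\sigma$-finite chain condition, and it is a Maharam algebra.

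A maximal antichain of such elements $c$ exhibits $B$ as a product of Maharam algebras.

\subsubsection{Countably Many Tokens}

Suppose now that $D$ is countable. Then the top element is countably generated, so $B$ itself is a Maharam algebra, with a submeasure $\nu$. Let $\delta(y)$ be the supremum of those $\varepsilon>0$ for which $B|y$ has an uncountable subset with pairwise distances at least $\varepsilon$, and let $\delta(y)=0$ if there are none. The function $\delta$ is monotonic, and it vanishes exactly when $B|y$ is separable.

We claim that for every finite $u\subseteq y$ there is $y'\sql y$ with
\[ u\subseteq y',\qquad\nu(y-y')\ge\delta(y)/4. \]
This is trivial if $\delta(y)=0$. Otherwise, take uncountably many $z_\alpha\sql y$ with pairwise distances at least $\delta(y)/2$. We have $y=z_\alpha\sqcup(y-z_\alpha)$. So Lemma~\ref{lem:basic}(3) gives finite $v_\alpha\subseteq z_\alpha$ and $v'_\alpha\subseteq y-z_\alpha$ with $[v_\alpha]\cap[v'_\alpha]\subseteq[u]$. As $D$ is countable, two different indices $\alpha,\beta$ have the same pair of finite sets. After exchanging them if necessary, $\nu(z_\alpha-z_\beta)\ge\delta(y)/4$. The element $y'=z_\beta\sqcup(y-z_\alpha)$ contains $u$, and $y-y'=z_\alpha-z_\beta$. This proves the claim.

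Given $x\ne0$, apply the Descent Lemma with $x_0=x$ and $b=0$, choosing each $x_{n+1}$ by the claim. Then $y=\bigsqcap_n x_n$ is non-zero, and
\[ \delta(y)/4\le\delta(x_n)/4\le\nu(x_n-x_{n+1})\le\nu(x_n-y)\to0. \]
So $B|y$ is separable. A maximal antichain of such elements $y$ is countable and has join $1$. Choose a countable dense subset of each corresponding $B|y$. By continuity of $\nu$, the finite joins of the chosen elements are dense in $B$. So $B$ is separable.
\qed

\medskip
Talagrand~\cite{Talagrand} constructed a Maharam algebra which carries no strictly positive measure. So submeasures cannot be replaced by measures in Theorem~\ref{th:boolean}.

\section{Open Problems}

The frame of Theorem~\ref{th:counter}(2) is built from the Baire space, and its construction uses the lack of local compactness. We do not know whether Barendregt's exercise is true for complete lattices whose Scott topology is countably based and locally compact.

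It would also be useful to know how hard it is to recognize the spaces $\Fix(f)$ among quasi-Polish semilattices. Theorem~\ref{th:limits} quantifies over filtrations, and we do not know whether this quantifier can be replaced by a list of forbidden configurations like the one used above.

\end{document}
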